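\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theoremmain}{Theorem \ref{theorem:main}}
\newtheorem*{corollarynn}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\GG}{\mathcal G}
\newcommand{\Sn}{\mathfrak S}
\newcommand{\hI}{\widehat I}
\newcommand{\hR}{\widehat R}
\newcommand{\htau}{\widehat\tau}
\newcommand{\tR}{\widetilde R}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\ba}{\mathbf a}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\nil}{\textrm{-nil}}
\newcommand{\md}{\textrm{-mod}}

\title{Folding of quiver Hecke algebras and ramification groups}
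\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group $\Gamma$ act admissibly on a simply-laced Kac--Moody diagram. Folding gives a homomorphism from the Grothendieck ring of the quiver Hecke algebra of the diagram to that of the quotient diagram. We prove that, in characteristic $p$, this homomorphism can be realized on modules for every diagram if and only if $\Gamma$ is cyclic modulo $p$. For these groups we construct an exact monoidal functor from a totally ramified extension of local fields, wild ramification being allowed. For every other group we exhibit finitely many modules whose folded characters cannot all be characters of modules, whatever the parameters. This settles, for the full unipotent coordinate ring, a categorification problem raised by Jung and Oh.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

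\section*{Introduction}

\subsection*{A result on characters}
Let $\Gamma$ be a finite group. A \emph{$\Gamma$-graph} is a finite simple graph with an action of $\Gamma$ such that no edge joins two vertices of the same orbit. We write $\hI$ for its set of vertices, $I$ for the set of orbits and $\pi:\hI\to I$ for the projection. For distinct $i,j\in I$, let $n_{ij}$ be the number of neighbours that a vertex of the orbit $j$ has in the orbit $i$. Let $d_i$ be the order of the stabilizer of a vertex of $i$. Then $d_in_{ij}=d_jn_{ji}$, so the integers $-n_{ij}$ are the off-diagonal entries of a symmetrizable Cartan matrix, called the \emph{quotient type}.

Fix an algebraically closed field $k$ of characteristic $p\geq 0$. The graph has a symmetric quiver Hecke algebra $\hR$ over $k$. The quotient type has a family of quiver Hecke algebras $R$, which depend on parameters. The \emph{character} of a finite dimensional module is the formal sum of words
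$$\ch M=\sum_\nu \dim\big(e(\nu)M\big)\,\nu ,$$
and the \emph{folding map} is the linear map $\phi$ which sends a word $a_1\cdots a_n$ in $\hI$ to the word $\pi(a_1)\cdots\pi(a_n)$ in $I$.

We say that $\Gamma$ is \emph{cyclic modulo $p$} if it has a normal $p$-subgroup with cyclic quotient of order prime to $p$. For $p=0$, this means that $\Gamma$ is cyclic. With the terminology of Section \ref{section:klr}, our main result reads as follows.

\begin{theoremmain}
The following conditions on a finite group $\Gamma$ are equivalent.
\begin{enumerate}
\item[(a)] $\Gamma$ is cyclic modulo $p$.
\item[(b)] For every $\Gamma$-graph there are a quiver Hecke algebra $R$ of the quotient type over $k$, a deformation $\tR$ of $R$ over $k[[\hbar]]$ and an exact, fully faithful, monoidal functor
$$F:\hR_K\nil\longrightarrow \tR_K\md,\qquad K=k((\hbar)),$$
such that $\ch F(M)=\phi(\ch M)$ for all $M$.
\item[(c)] For every $\Gamma$-graph there is a quiver Hecke algebra $R$ of the quotient type over $k$ such that $\phi(\ch M)$ is the character of an $R$-module for every nilpotent $\hR$-module $M$.
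\end{enumerate}
\end{theoremmain}

\subsection*{The categorification problem for folding}
Quiver Hecke algebras were defined by Khovanov and Lauda \cite{KL1,KL2} and by Rouquier \cite{Rouquier}. Characters identify the complexified Grothendieck ring of their nilpotent modules with the coordinate ring $\C[N]$ of the unipotent group of the same type. Under this identification, $\phi$ is the restriction homomorphism $\C[\widehat N]\to\C[N]$, dual to the map $e_i\mapsto\sum_{\pi(a)=i}e_a$ on Chevalley generators.

Jung and Oh \cite{JO} recently studied folding by arbitrary finite groups, and obtained surjections between the cluster algebras attached to Weyl group elements and to positive braids. In their introduction they ask for categorical realizations of folding homomorphisms, and suggest module categories over quiver Hecke algebras. We treat this problem for the homomorphism $\phi$ on the whole of $\C[\widehat N]$. We do not consider non-reduced braids, and our obstruction concerns the whole module category rather than the subcategory attached to a given Weyl group element.

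Condition (c) is the least that a realization could provide, so Theorem \ref{theorem:main} has the following consequence.

\begin{corollarynn}
Suppose that $\Gamma$ is not cyclic modulo any prime; for instance, let $\Gamma$ be the dihedral group of order $12$, $\Sn_4$ or $\mathfrak A_5$. Then there is a connected $\Gamma$-graph, with simply-laced quotient type, whose folding map is not induced by any functor between the categories of finite dimensional nilpotent modules over the quiver Hecke algebras. This holds over every field and for every choice of the parameters of the quotient type, and it remains true if non-nilpotent modules are allowed in the target.
\end{corollarynn}

The closest earlier work is Webster's \emph{unfurling} \cite{Webster}. There, the idempotents of a deformed quiver Hecke algebra are split according to the eigenvalues of the polynomial generators, and the algebra of a larger graph appears. This device goes back to Brundan--Kleshchev \cite{BK} and Rouquier \cite{Rouquier}, and we use it in Section \ref{section:unfolding}. When $\Gamma$ is cyclic of order prime to $p$, our functor is essentially an instance of Webster's construction. Our contributions are the treatment of the non-cyclic groups in (a), which uses wild ramification, and the converse. That simple characters can depend on the parameters was observed by Kashiwara \cite{Kashiwara}. McNamara \cite{McNamara} categorifies a different folding, due to Lusztig, in which one takes traces of a diagram automorphism.

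\subsection*{Outline of the paper}
The groups in (a) are the finite groups which act faithfully on the formal disc over $k$, and such an action is what produces the functor. Section \ref{section:klr} fixes notation for quiver Hecke algebras and their deformations. In Section \ref{section:disc}, we derive the parameters of $R$ and $\tR$ from an action of $\Gamma$ on $k[[t]]$. The functor is constructed in Section \ref{section:unfolding}. In Section \ref{section:cycles}, we show that cycles of the graph impose equations on the parameters, and we complete the proof.

\section{Quiver Hecke algebras and characters}\label{section:klr}

\subsection{Quiver Hecke algebras}
Let $A$ be a commutative domain and $I$ a finite totally ordered set. Suppose given non-zero polynomials $Q_{ij}\in A[u,v]$ for $i<j$, and set $Q_{ji}(u,v)=Q_{ij}(v,u)$ and $Q_{ii}=0$. Consider the ring
$$\PP_n=\bigoplus_{\nu\in I^n}A[x_1,\ldots,x_n]\,e(\nu),$$
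where the $e(\nu)$ are orthogonal idempotents. The group $\Sn_n$, with simple transpositions $s_l$, acts on $\PP_n$ by permuting both the variables and the letters of $\nu$. Let $\varepsilon_l$ be the sum of the $e(\nu)$ with $\nu_l=\nu_{l+1}$.

The algebra $R(n)$ is generated by $\PP_n$ and $\tau_1,\ldots,\tau_{n-1}$, subject to $\tau_l\tau_m=\tau_m\tau_l$ for $|l-m|>1$ and to
\begin{align*}
\tau_lf-s_l(f)\tau_l&=\varepsilon_l\,\frac{s_l(f)-f}{x_l-x_{l+1}}\qquad(f\in\PP_n),\\
\tau_l^2e(\nu)&=Q_{\nu_l\nu_{l+1}}(x_l,x_{l+1})e(\nu),\\
(\tau_{l+1}\tau_l\tau_{l+1}-\tau_l\tau_{l+1}\tau_l)e(\nu)&=\delta_{\nu_l\nu_{l+2}}\frac{Q_{\nu_l\nu_{l+1}}(x_l,x_{l+1})-Q_{\nu_l\nu_{l+1}}(x_{l+2},x_{l+1})}{x_l-x_{l+2}}\,e(\nu).
\end{align*}
We write $R$ for the family of all $R(n)$. For $w\in\Sn_n$, the choice of a reduced expression defines an element $\tau_w$. Put $P_{ij}=Q_{ij}$ for $i<j$ and $P_{ij}=1$ for $i>j$. Let $\PP'_n$ be obtained from $\PP_n$ by inverting all the $x_l-x_m$ with $l\neq m$.

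\begin{theorem}[\cite{KL1,KL2,Rouquier}]\label{theorem:basis}
The elements $\tau_w$ form a basis of $R(n)$ as a right $\PP_n$-module. The formula
\begin{equation}\label{eq:tau}
\tau_l=\varepsilon_l(x_l-x_{l+1})^{-1}(s_l-1)+s_l\sum_{\nu_l\neq\nu_{l+1}}P_{\nu_l\nu_{l+1}}(x_l,x_{l+1})e(\nu)
\end{equation}
identifies $R(n)$ with a subalgebra of the skew group algebra $\PP'_n\rtimes\Sn_n$.
\end{theorem}

We also need the \emph{power series version} of $R$, in which $Q_{ij}\in A[[u,v]]$ and $A[x_1,\ldots,x_n]$ is replaced by $A[[x_1,\ldots,x_n]]$. Theorem \ref{theorem:basis} holds for it with the same proof. Indeed, the relations show that the $\tau_w$ span, and the verification that the elements \eqref{eq:tau} satisfy the relations is formal in the $P_{ij}$. The image of $\tau_w$ is $w$ times a non-zero-divisor, plus a combination of shorter permutations, so these images are independent.

\begin{defi}
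Fix a $\Gamma$-graph. Choose total orders on $I$ and $\hI$ for which $\pi$ is weakly increasing.
\begin{enumerate}
\item[a.] The \emph{symmetric quiver Hecke algebra} $\hR$ is the $k$-algebra with index set $\hI$ in which, for $a<b$, the polynomial $\widehat Q_{ab}$ is $u-v$ if $a$ and $b$ are adjacent and is $1$ otherwise. We denote its generators by $e(\ba)$, $y_l$ and $\htau_l$.
\item[b.] A \emph{quiver Hecke algebra of the quotient type} is a $k$-algebra $R$ with index set $I$ in which each $Q_{ij}$, for $i\neq j$, is homogeneous of degree $d_in_{ij}$ when $\deg u=d_i$ and $\deg v=d_j$, and has non-zero coefficients at $u^{n_{ij}}$ and at $v^{n_{ji}}$.
\end{enumerate}
\end{defi}

\subsection{Characters}
Modules over a field are always finite dimensional. A module is \emph{nilpotent} if all the polynomial generators act nilpotently. The action on such a module extends to the power series version. For a field extension $K$ of $k$, we denote by $\hR_K\nil$ the category of nilpotent modules over the algebras $K\otimes\hR(n)$, $n\geq0$.

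Let $R(m,n)$ be the subalgebra of $R(m+n)$ generated by $\PP_{m+n}$ and the $\tau_l$ with $l\neq m$. The monoidal structure is
$$M\circ N=R(m+n)\otimes_{R(m,n)}(M\otimes N).$$
By Theorem \ref{theorem:basis}, this module has dimension $\binom{m+n}{m}\dim M\dim N$.

\begin{lem}\label{lem:nilpotent}
Let $R$ be a quiver Hecke algebra of the quotient type. Every $R(n)$-module has the same character as a nilpotent one.
\end{lem}
\begin{proof}
Give $x_le(\nu)$ the degree $2d_{\nu_l}$. Writing $(i,j)=(\nu_l,\nu_{l+1})$, give $\tau_le(\nu)$ the degree $-2d_i$ if $i=j$ and $d_in_{ij}$ otherwise. This is a grading of $R(n)$, and it is bounded below by Theorem \ref{theorem:basis}. The subspaces $R(n)_{\leq m}M$ form a finite filtration of a module $M$, stable under the $e(\nu)$. The associated graded module has the character of $M$. It is nilpotent because the $x_le(\nu)$ have positive degree.
\end{proof}

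\subsection{Deformations}
From now on, $\OO=k[[\hbar]]$ and $K=k((\hbar))$.

\begin{defi}
Let $R$ be a quiver Hecke algebra of the quotient type. A \emph{deformation} of $R$ is a power series version $\tR$ over $\OO$ whose parameters $\tQ_{ij}\in\OO[[u,v]]$ reduce to $Q_{ij}$ modulo $\hbar$. A \emph{lattice} is an $\tR(n)$-module which is free of finite rank over $\OO$. We denote by $\tR_K\md$ the category of $K\otimes_\OO\tR(n)$-modules of the form $K\otimes_\OO L$, where $n\geq0$ and $L$ is a lattice.
\end{defi}

The local ring $\OO[[x_1,\ldots,x_n]]$ acts on each $L/\hbar^NL$ through an Artinian quotient. So power series act on lattices by $\hbar$-adically convergent evaluation. In particular $\tR(m,n)$ acts on the tensor product of two lattices. Thus $\circ$ is defined on $\tR_K\md$, and it satisfies the same dimension formula.

\begin{lem}\label{lem:reduction}
The character of an object of $\tR_K\md$ is the character of an $R$-module.
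\end{lem}
\begin{proof}
If $L$ is a lattice, then $L/\hbar L$ is an $R$-module. Each $e(\nu)L$ is a direct summand of $L$ over $\OO$, so $K\otimes_\OO L$ and $L/\hbar L$ have the same character.
\end{proof}

\section{Automorphisms of the formal disc}\label{section:disc}

Throughout this section and the next one, $\Gamma$ is cyclic modulo $p$.

\subsection{$\Gamma$-action on power series}
The following fact is known, see for instance \cite{BCPS}. We include a proof for completeness.

\begin{lem}\label{lem:action}
The group $\Gamma$ acts faithfully on $k[[t]]$ by continuous $k$-algebra automorphisms.
\end{lem}
\begin{proof}
Let $\GG$ be the absolute Galois group of $k((z))$. Since $k$ is algebraically closed, every finite extension of $k((z))$ has the form $k((t))$. So it is enough to show that $\Gamma$ is a quotient of $\GG$. Let $P$ be the normal $p$-subgroup such that $C=\Gamma/P$ is cyclic of order $m$ prime to $p$. If $P=1$, we take the extension $E=k((z^{1/m}))$.

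Otherwise, let $V$ be a minimal normal subgroup of $\Gamma$ contained in $P$. It is elementary abelian and centralized by $P$. By induction there is a surjection $\rho:\GG\to\Gamma/V$. A field of characteristic $p$ has $p$-cohomological dimension at most one \cite[II.2.2]{Serre}, so $H^2(\GG,V)=0$. Hence $\rho$ lifts to $\Gamma$, and the lifts form a torsor under the group of cocycles $Z^1(\GG,V)$. By minimality of $V$, the image of a non-surjective lift is a complement of $V$, and this image determines the lift. There are therefore only finitely many such lifts, and it remains to see that $H^1(\GG,V)$ is infinite.

The group $\GG$ acts on $V$ through $C=\mathrm{Gal}(E/k((z)))$. Artin--Schreier theory gives
$$H^1(\GG,V)\simeq\big(E/\{f^p-f\}\otimes_{\F_p}V\big)^C\simeq\bigoplus_{n>0,\ p\nmid n}\big(k\,z^{-n/m}\otimes_{\F_p}V\big)^C .$$
Every character of $C$ occurs on infinitely many of the lines $k\,z^{-n/m}$, so this group is infinite.
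\end{proof}

\subsection{$\Gamma$-action and parameters}
Fix such an action and a $\Gamma$-graph. We write $a\sim b$ for adjacency and $\Gamma_a$ for the stabilizer of $a$. In each orbit choose a vertex $a$, and set
$$\theta_a=\prod_{h\in\Gamma_a}h(t),\qquad \theta_{ga}=g(\theta_a)\quad(g\in\Gamma).$$
This defines $\theta_a\in k[[t]]$ for every $a\in\hI$. If $\pi(a)=i$, then $\theta_a$ has lowest term $c_at^{d_i}$ for some $c_a\in k^\times$.

\begin{lem}\label{lem:theta}
For every $a\in\hI$, we have $k[[t]]^{\Gamma_a}=k[[\theta_a]]$ and $d\theta_a/dt\neq0$. If $a\neq a'$ lie in the same orbit, then $\theta_a\neq\theta_{a'}$.
\end{lem}
\begin{proof}
The field $k((t))$ has degree $|\Gamma_a|$ over $k((\theta_a))$, and $\Gamma_a$ fixes this subfield. So the extension is Galois with group $\Gamma_a$. This proves the first assertion. It also shows that $\Gamma_a$ is the stabilizer of $\theta_a$, which proves the last one. If $d\theta_a/dt=0$, then $p>0$ and $k((\theta_a))\subset k((t^p))$, which contradicts separability.
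\end{proof}

Let $i<j$ and $\pi(b)=j$. The polynomial on the right of \eqref{eq:q} below has $\Gamma_b$-invariant coefficients. By Lemma \ref{lem:theta}, there is a unique $q_{ij}\in k[[v]][u]$ such that
\begin{equation}\label{eq:q}
q_{ij}(u,\theta_b)=\prod_{\pi(a)=i,\ a\sim b}(u-\theta_a).
\end{equation}
Applying the elements of $\Gamma$, we see that \eqref{eq:q} holds for every $b$ in the orbit $j$, with the same $q_{ij}$.

Give $u$, $v$, $t$ the degrees $d_i$, $d_j$, $1$, and let $Q_{ij}$ be the lowest homogeneous component of $q_{ij}$. Comparing lowest components in \eqref{eq:q} gives
$$Q_{ij}(u,c_bt^{d_j})=\prod_{\pi(a)=i,\ a\sim b}(u-c_at^{d_i}).$$
Thus $Q_{ij}$ has degree $d_in_{ij}$ and has non-zero coefficients at $u^{n_{ij}}$ and $v^{n_{ji}}$. These polynomials define a quiver Hecke algebra $R$ of the quotient type, and the series
$$\tQ_{ij}(u,v)=\hbar^{-d_in_{ij}}\,q_{ij}(\hbar^{d_i}u,\hbar^{d_j}v)\in\OO[[u,v]]$$
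define a deformation $\tR$ of $R$. Finally, for $\pi(a)=i$ we put
$$\xi_a(y)=\hbar^{-d_i}\,\theta_a\big(\hbar(\hbar+y)\big),\qquad\lambda_a=\xi_a(0).$$
The series $\xi_a$ lies in the maximal ideal of $\OO[[y]]$.

\begin{lem}\label{lem:xi}
The following statements hold.
\begin{enumerate}
\item[a.] If $a\neq a'$ lie in the same orbit, then $\lambda_a\neq\lambda_{a'}$.
\item[b.] We have $\xi_a'(0)\neq0$. Hence $\xi_a(y)-\xi_a(y')$ is $y-y'$ times a unit of $K[[y,y']]$.
\item[c.] If $\pi(a)=i<j=\pi(b)$, then
$$\tQ_{ij}\big(\xi_a(y),\xi_b(y')\big)=\widehat Q_{ab}(y,y')\,U_{ab}(y,y')$$
for some unit $U_{ab}$ of $K[[y,y']]$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\lambda_a=\hbar^{-d_i}\theta_a(\hbar^2)$ and $\xi_a'(0)=\hbar^{1-d_i}\theta_a'(\hbar^2)$, so a.\ and b.\ follow from Lemma \ref{lem:theta}. Substituting $t=\hbar(\hbar+y')$ and $u=\hbar^{d_i}\xi_a(y)$ in \eqref{eq:q}, we get
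$$\tQ_{ij}\big(\xi_a(y),\xi_b(y')\big)=\prod_{\pi(a')=i,\ a'\sim b}\big(\xi_a(y)-\xi_{a'}(y')\big).$$
The factors with $a'\neq a$ are units by a. The factor with $a'=a$ is present exactly when $a\sim b$, and it is described by b.
\end{proof}

\section{Unfolding quiver Hecke algebras}\label{section:unfolding}

We keep the algebras $R$ and $\tR$ of Section \ref{section:disc}. Let $\hR_K^\wedge(n)$ be the power series version of $K\otimes\hR(n)$. For $f\in\OO[[x_1,\ldots,x_n]]$ and $\nu\in I^n$, set
\begin{equation}\label{eq:psi}
\psi\big(f\,e(\nu)\big)=\sum_{\ba\in\hI^n,\ \pi(\ba)=\nu}f\big(\xi_{a_1}(y_1),\ldots,\xi_{a_n}(y_n)\big)\,e(\ba).
\end{equation}
The substitutions converge in $\OO[[y_1,\ldots,y_n]]$.

\begin{lem}\label{lem:psi}
Formula \eqref{eq:psi} extends to an algebra homomorphism $\psi:\tR(n)\to\hR_K^\wedge(n)$. For every nilpotent $K\otimes\hR(n)$-module $M$, the algebras $K\otimes_\OO\tR(n)$ and $K\otimes\hR(n)$ have the same image in $\mathrm{End}_K(M)$.
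\end{lem}
\begin{proof}
Formula \eqref{eq:psi} defines an $\Sn_n$-equivariant ring homomorphism. The $\xi_a$ are not constant, so all components of $\psi(x_l-x_m)$ are non-zero for $l\neq m$. Therefore $\psi$ extends to a homomorphism
$$\PP'_n\rtimes\Sn_n\longrightarrow\Big(\bigoplus_{\ba}\mathrm{Frac}\big(K[[y_1,\ldots,y_n]]\big)\,e(\ba)\Big)\rtimes\Sn_n$$
which is the identity on $\Sn_n$. By Theorem \ref{theorem:basis}, the source contains $\tR(n)$ and the target contains $\hR_K^\wedge(n)$.

Write $(a,b)=(a_l,a_{l+1})$ and $\delta=\psi(x_l-x_{l+1})$. From \eqref{eq:tau} and Lemma \ref{lem:xi}.c we obtain
\begin{equation}\label{eq:psitau}
\psi(\tau_l)\,e(\ba)=\begin{cases}
\htau_l\,U_{ab}(y_l,y_{l+1})\,e(\ba)&\textrm{if }\pi(a)<\pi(b),\\
\htau_l\,e(\ba)&\textrm{if }\pi(a)>\pi(b),\\
\delta^{-1}(\htau_l-1)\,e(\ba)&\textrm{if }\pi(a)=\pi(b)\textrm{ and }a\neq b,\\
\delta^{-1}(y_l-y_{l+1})\,\htau_l\,e(\ba)&\textrm{if }a=b.
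\end{cases}
\end{equation}
In the third case we used that $a$ and $b$ are not adjacent, so that $\htau_le(\ba)=s_le(\ba)$. In this case the components of $\delta$ at $\ba$ and at $s_l\ba$ are units, by Lemma \ref{lem:xi}.a. In the fourth case, the component of $\delta^{-1}(y_l-y_{l+1})$ at $\ba$ is a unit of $K[[y_1,\ldots,y_n]]$, by Lemma \ref{lem:xi}.b. So $\psi(\tau_l)$ belongs to $\hR_K^\wedge(n)$, which proves the first assertion.

Let $B$ be the image of $K\otimes_\OO\tR(n)$ in $\mathrm{End}_K(M)$. On $e(\ba)M$, the operator $x_l$ has the single eigenvalue $\lambda_{a_l}$. By Lemma \ref{lem:xi}.a, the $e(\ba)$ with $\pi(\ba)=\nu$ are the projections onto the joint generalized eigenspaces of $x_1,\ldots,x_n$ in $e(\nu)M$. Hence they belong to $B$. By Lemma \ref{lem:xi}.b, the series $\xi_a-\lambda_a$ has a compositional inverse in $K[[y]]$. So $y_le(\ba)$ is a polynomial in the nilpotent operator $(x_l-\lambda_{a_l})e(\ba)$, and it belongs to $B$. Each line of \eqref{eq:psitau} can now be solved for $\htau_le(\ba)$ inside $B$. Thus $B$ contains the image of $K\otimes\hR(n)$. The reverse inclusion holds because $M$ is nilpotent.
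\end{proof}

\begin{prop}\label{prop:functor}
Restriction along $\psi$ is an exact, fully faithful, monoidal functor $F:\hR_K\nil\to\tR_K\md$, and $\ch F(M)=\phi(\ch M)$.
\end{prop}
\begin{proof}
We first check that $F(M)$ is spanned by a lattice. Let $L_0$ be the $\OO$-module generated by the vectors $y_1^{m_1}\cdots y_n^{m_n}e(\ba)v$, where $v$ runs over a basis of $M$. It is finitely generated because $M$ is nilpotent, and it is stable under all the elements \eqref{eq:psi}. By Theorem \ref{theorem:basis}, the module $\tR(n)L_0=\sum_w\tau_wL_0$ is finitely generated over $\OO$. It is therefore a lattice, and it spans $M$.

The functor does not change the underlying vector spaces, so it is exact. The formula for the character is \eqref{eq:psi} with $f=1$. By Lemma \ref{lem:psi}, a module $M$ and its image $F(M)$ have the same submodules. Applying this to the graph of a linear map $M\to N$, viewed inside $M\oplus N$, shows that $F$ is fully faithful.

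Formulas \eqref{eq:psi} and \eqref{eq:psitau} are compatible with concatenation of words. So the subspace $1\otimes M\otimes N$ of $F(M\circ N)$ is an $\tR(m,n)$-submodule, isomorphic to $F(M)\otimes F(N)$. This gives a natural homomorphism
$$F(M)\circ F(N)\longrightarrow F(M\circ N).$$
Its image is a submodule of $M\circ N$ containing $1\otimes M\otimes N$, so it is surjective. The two sides have the same dimension, so it is an isomorphism. These isomorphisms are compatible with associativity, because both composites for a triple product restrict to the identity on the generating subspace $M\otimes N\otimes N'$. Finally, $F$ preserves the unit object $K$.
\end{proof}

\section{Cycles and the main theorem}\label{section:cycles}

Now let $\Gamma$ be any finite group. Put $I=\{0,\infty\}\sqcup\Gamma$. Let $G_\Gamma$ be the graph with vertices $i_h$, for $i\in I$ and $h\in\Gamma$, and with edges
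$$0_h\ \textrm{---}\ g_h\ \textrm{---}\ \infty_{hg}\qquad(g,h\in\Gamma).$$
It is connected, and $\Gamma$ acts freely on it by left multiplication on the subscripts. Its quotient type is the simply-laced diagram in which $0$ and $\infty$ are each joined to all $g\in\Gamma$.

Let $R$ be any quiver Hecke algebra of this quotient type. Up to non-zero scalar factors, we have
$$Q_{0g}(u,v)=v-\alpha_gu,\qquad Q_{g\infty}(u,v)=v-\beta_gu$$
with $\alpha_g,\beta_g\in k^\times$. For distinct non-adjacent $i,j$, the polynomial $Q_{ij}$ is a non-zero constant. Set $\mu(g)=\alpha_g\beta_g$.

Fix distinct $g,g'\in\Gamma$. Put $\gamma=gg'^{-1}$, and let $r\geq2$ be the order of $\gamma$. The vertices
$$A_m=0_{\gamma^m},\quad B_m=g_{\gamma^m},\quad C_m=g'_{\gamma^m},\quad D_m=\infty_{\gamma^mg}\qquad(m\in\Z/r\Z)$$
span an induced cycle of length $4r$. We order them by
$$A_m\prec B_m,\qquad A_m\prec C_m,\qquad B_m\prec D_m,\qquad C_{m+1}\prec D_m,$$
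so that the cover relations are exactly the edges of the cycle.

Let $M_{g,g'}$ be the vector space with a basis $v_\ba$ indexed by the linear extensions $\ba$ of this order, read as words. Let $e(\ba)$ be the projection onto $v_\ba$, and let the other idempotents and all the $y_l$ act by zero. Let $\htau_lv_\ba$ be zero if $a_l\sim a_{l+1}$, and $v_{s_l\ba}$ otherwise. This is an $\hR$-module, one of the homogeneous modules of Kleshchev and Ram \cite{KR}. Indeed, the letters of $\ba$ are distinct, and $\htau_l^2$ acts on $v_\ba$ by $\widehat Q_{a_la_{l+1}}(0,0)$. Both sides of the braid relation reverse the three letters concerned if these are pairwise non-adjacent, and both vanish otherwise.

\begin{prop}\label{prop:cycle}
If $\phi(\ch M_{g,g'})$ is the character of an $R$-module, then $\rho=\mu(g)/\mu(g')$ satisfies
$$1+\rho+\cdots+\rho^{r-1}=0.$$
\end{prop}
\begin{proof}
Let $N$ be an $R$-module with this character. By Lemma \ref{lem:nilpotent}, we may assume that it is nilpotent. Consider the two words
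$$\nu=0^r\,g^r\,g'^{\,r}\,\infty^r,\qquad \nu'=0^{r-1}\ g\ g'\ \infty\ 0\ g^{r-1}\,g'^{\,r-1}\,\infty^{r-1},$$
where exponents denote repetition of a letter. Every ordering of the $4r$ vertices which lifts $\nu$ is a linear extension. In a linear extension which lifts $\nu'$, the four letters $g,g',\infty,0$ in the middle must be $B_m,C_{m+1},D_m,A_{m'}$ with $m'\neq m,m+1$. The four remaining blocks can then be ordered freely. Hence
\begin{equation}\label{eq:dims}
\dim e(\nu)N=r!^4,\qquad\dim e(\nu')N=r(r-2)\,(r-1)!^4 .
\end{equation}

We first describe $e(\nu)N$. It is a module over the tensor product of four nil Hecke algebras of rank $r$. Such a nil Hecke algebra is the algebra of endomorphisms of $k[z_1,\ldots,z_r]$ over the symmetric polynomials, which is a matrix algebra of size $r!$ \cite{KL1}. By \eqref{eq:dims} and nilpotence, it follows that $e(\nu)N\simeq H^{\otimes4}$, where $H$ is the quotient of $k[z_1,\ldots,z_r]$ by the symmetric polynomials without constant term.

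For each $l$, the ring $H$ is free of rank $(r-1)!$ over $k[z_l]/(z_l^r)$. Put
$$X=x_r,\qquad U=x_{r+1},\qquad U'=x_{2r+1},\qquad Y=x_{3r+1}.$$
These variables belong to the last $0$, the first $g$, the first $g'$ and the first $\infty$ of $\nu$. Then $e(\nu)N$ is free of rank $(r-1)!^4$ over
$$T=k[X,U,U',Y]/(X^r,U^r,U'^{\,r},Y^r).$$
Set $\eta(Y,Z)=\sum_{m=0}^{r-1}Y^mZ^{r-1-m}$. In $H[Y]$ we have $\prod_m(Y-z_m)=Y^r=(Y-z_l)\,\eta(Y,z_l)$, and therefore
\begin{equation}\label{eq:eta}
\prod_{m\neq l}(Y-z_m)=\eta(Y,z_l).
\end{equation}

Next, let $w$ be the permutation which carries $\nu$ to $\nu'$ and preserves the order of equal letters. It reverses exactly the following pairs:
\begin{itemize}
\item the last $0$ with each of the first $g$, the first $g'$ and the first $\infty$;
\item each later $g$ with the first $g'$ and with the first $\infty$;
\item each later $g'$ with the first $\infty$.
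\end{itemize}
Let $\tau'$ be the product of the factors of $\tau_w$ in reverse order. Only distinct letters are crossed, so $\tau'\tau_we(\nu)$ is the product of the polynomials $Q$ over these pairs. By \eqref{eq:eta}, it acts on $e(\nu)N$ as a non-zero multiple of
$$f=(U-\alpha_gX)(U'-\alpha_{g'}X)\,\eta(Y,\beta_gU)\,\eta(Y,\beta_{g'}U')\in T.$$
This operator factors through $e(\nu')N$. So \eqref{eq:dims} gives
\begin{equation}\label{eq:rank}
\dim fT\leq r(r-2).
\end{equation}

The element $\zeta=\eta(Y,\beta_gU)\,\eta(Y,\beta_{g'}U')$ is killed by $Y-\beta_gU$ and by $Y-\beta_{g'}U'$. So $\zeta T$ is a cyclic module over $T_0=k[X,Y]/(X^r,Y^r)$. It is free, because the socle of $T_0$ is spanned by $X^{r-1}Y^{r-1}$, and $X^{r-1}Y^{r-1}\zeta$ is a non-zero multiple of $(XYUU')^{r-1}$. On $\zeta T$, the elements $U$ and $U'$ act as $Y/\beta_g$ and $Y/\beta_{g'}$. Thus $\dim fT=\dim f_0T_0$, where
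$$f_0=(Y-\mu(g)X)(Y-\mu(g')X).$$
By \eqref{eq:rank}, the ring $T_0/f_0T_0$ has dimension at least $2r$.

This ring is the quotient of the graded ring $S=k[X,Y]/(f_0)$ by $X^r$ and $Y^r$. The components of $S$ of degree less than $r$ have total dimension $2r-1$. So $X^r$ and $Y^r$ cannot span the component $S_r$, which has basis $X^r,X^{r-1}Y$. Division of $Y^r$ by $f_0$ shows that the coordinate of $Y^r$ along $X^{r-1}Y$ is $\eta(\mu(g),\mu(g'))$. This number is therefore zero, as claimed.
\end{proof}

\begin{theorem}\label{theorem:main}
The following conditions on a finite group $\Gamma$ are equivalent.
\begin{enumerate}
\item[(a)] $\Gamma$ is cyclic modulo $p$.
\item[(b)] For every $\Gamma$-graph there are a quiver Hecke algebra $R$ of the quotient type over $k$, a deformation $\tR$ of $R$ and an exact, fully faithful, monoidal functor $F:\hR_K\nil\to\tR_K\md$ such that $\ch F(M)=\phi(\ch M)$ for all $M$.
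\item[(c)] For every $\Gamma$-graph there is a quiver Hecke algebra $R$ of the quotient type over $k$ such that $\phi(\ch M)$ is the character of an $R$-module for every nilpotent $\hR$-module $M$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{prop:functor} shows that (a) implies (b). To pass from (b) to (c), apply Lemma \ref{lem:reduction} to $F(K\otimes M)$.

Assume (c), and apply it to $G_\Gamma$. Proposition \ref{prop:cycle} gives a function $\mu:\Gamma\to k^\times$, which we rescale so that $\mu(1)=1$, with the following two properties. If $gg'^{-1}$ has order $r>1$, then
\begin{enumerate}
\item[(i)] $\mu(g)^r=\mu(g')^r$;
\item[(ii)] if $\mu(g)=\mu(g')$, then $r=0$ in $k$.
\end{enumerate}
Let $P$ be the normal subgroup generated by the elements of $p$-power order, with $P=1$ when $p=0$. If $h$ has $p$-power order, then $\mu(hg)=\mu(g)$ for all $g$, by (i). So $\mu$ is constant on the cosets of $P$. By (ii), every non-trivial element of $P$ then has order divisible by $p$, so $P$ is a $p$-group. It contains the Sylow $p$-subgroups of $\Gamma$, so $\Gamma/P$ has order prime to $p$.

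Every coset of $P$ contains an element whose order is non-zero in $k$, namely the prime-to-$p$ part of any of its elements. This element has the same order as the coset. If $Pg\neq Pg'$, we can therefore choose the representative $g$ so that $gg'^{-1}$ has order non-zero in $k$. Then (ii) gives $\mu(g)\neq\mu(g')$. So $\mu$ is injective on $\Gamma/P$. By (i) with $g'=1$, it sends the elements of $\Gamma/P$ of order dividing $n$ to $n$-th roots of unity. Thus, for every $n$, the equation $x^n=1$ has at most $n$ solutions in $\Gamma/P$. A finite group with this property is cyclic, and (a) follows.
\end{proof}

The last implication used only the graph $G_\Gamma$ and the modules $M_{g,g'}$, which are defined over every field. Extending scalars to an algebraic closure, we obtain the corollary stated in the introduction.

\begin{exmp}
Let $\Gamma$ be the Klein four-group. Every $gg'^{-1}$ with $g\neq g'$ has order two, so Proposition \ref{prop:cycle} requires $\mu(g)=-\mu(g')$ for all distinct $g,g'$. Three elements already show that this is possible only if $p=2$.

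Suppose that $p=2$. Identify $\Gamma$ with the additive group of $\F_4\subset k$, and let $g$ act by $t\mapsto t/(1+gt)$. For the graph $G_\Gamma$, with $I$ ordered so that $0<g<\infty$, we may take $\theta_{i_h}=t/(1+ht)$. The construction of Section \ref{section:disc} gives
$$\tQ_{0g}(u,v)=u-v,\qquad\tQ_{g\infty}(u,v)=u-\frac{v}{1+g\hbar v}.$$
At $\hbar=0$ we recover the symmetric quiver Hecke algebra of the quotient diagram. For it, $\mu$ is constant, and the equation of Proposition \ref{prop:cycle} becomes $1+1=0$. So the folding map of $G_\Gamma$ is realized on modules in characteristic two, and in no other characteristic.
\end{exmp}

\end{document}
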